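\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\La}{{\cal L}}
\newcommand{\vph}{\varphi}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Past}{\mathit{Past}}
\newcommand{\Name}{\mathit{Name}}
\newcommand{\df}[3]{\frac{#1\,:\,#2}{#3}}
\newcommand{\nm}{\mathrel{|\!\!\sim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newenvironment{bdefinition}{\begin{definition}\rm}{\end{definition}}
\newenvironment{pf}[1][Proof]{\noindent #1:\ }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The Modular Expressive Power of Default Logic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A set of defaults assigns a family of belief sets to every set of facts. We
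determine which assignments of this kind default logic can express concisely,
when auxiliary atoms may be used and then forgotten. A formalism has a
polynomial modular translation into default logic if and only if its belief
sets survive confirmation and can be generated in nondeterministic polynomial
time by consistency tests against the facts. The same conditions characterize
Moore's autoepistemic logic. In fact, we embed default logic in autoepistemic
logic one default at a time, with linear overhead. We also characterize
disjunctive default logic and prove, with no complexity assumption, that its
modular translations into default logic require exponential size. Finally, we
show that the known laws of skeptical default inference are complete.
\end{abstract}

\section{Introduction}

This paper is concerned with the expressive power of Reiter's default logic
\cite{re80}. Marek, Treur and Truszczy\'nski \cite{mtt97} proposed to measure
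it by the families of theories that arise as the extensions of a default theory
$(D,W)$. Liberatore \cite{li05} studied the same question for variants of the
logic. In applications, however, the defaults $D$ are written once and then used
with many sets of facts $W$. What $D$ represents is therefore an {\em operator}
taking facts to families of belief sets \cite{eht98}. We ask which operators can
be represented, and which can be represented concisely.

This question underlies the long study of translations between nonmonotonic
logics. A translation is {\em modular} if the rules are translated independently
of the facts, and the facts are then simply added \cite{im87,go95}. Modularity
reveals differences that are invisible to computational complexity \cite{go92}
and to expressibility of database queries \cite{be96,ceg97}. Konolige
\cite{ko88} proposed a translation of each default into a formula of Moore's
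autoepistemic logic \cite{mo85}, but under Moore's semantics it admits circular
arguments. Gottlob \cite{go95} found a correct nonmodular translation and proved
that no modular one reproduces the extensions exactly. Janhunen \cite{ja99,ja03}
extended the negative result to translations that use new atoms but keep belief
sets in one-to-one correspondence. In his hierarchy, autoepistemic logic and
prerequisite-free default logic lie strictly below default logic. Denecker,
Marek and Truszczy\'nski \cite{dmt03} made Konolige's translation correct by
giving the modal language a different semantics. Gottlob's theorem is commonly
taken to show that the logics of Reiter and Moore are essentially different
(see \cite{dmt11}).

We allow auxiliary atoms and require that, once they are forgotten, exactly the
right family of consistent belief sets remains. A belief set may be obtained
more than once. Apart from disregarding the inconsistent theory, this is the
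semi-equivalence of \cite{mtt97} and the faithfulness of \cite{ds05,li07}. It
preserves all skeptical consequences, and all credulous consequences of
consistent belief sets, in the original language.

Our first result is that default logic then does embed in Moore's logic, in the
local form that Konolige sought. Each default is replaced by a set of modal
formulas of linear size that depends on that default alone. The facts are not
changed, and the theory may be infinite. The same construction eliminates
prerequisites. The elimination in \cite{mtt97}, which needs no new atoms, instead
creates a default for every derivation. The theorems of Gottlob and Janhunen
show that neither the auxiliary atoms nor the repetitions can be avoided.

The results cited above compare particular pairs of logics. Our second result
characterizes {\em all} formalisms that have a polynomial modular translation
into default logic. Two conditions are necessary and sufficient. A belief set
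must remain a belief set when some of its members are added to the facts. In
addition, belief sets must be generated by a nondeterministic polynomial-time
procedure that inspects the facts only through consistency tests. The same two
conditions characterize autoepistemic logic. To our knowledge, no
characterization of this kind was known for either logic.

We next show that disjunctive default logic \cite{glpt91} corresponds to
procedures whose tests may involve several models of the facts at once. This is
a real increase in power. We exhibit disjunctive theories of size $O(n)$ whose
modular translations need at least $2^n/n$ ordinary defaults, although reasoning
in both logics lies at the second level of the polynomial hierarchy
\cite{go92,eg95}.

Finally, we drop the bounds on size. Makinson \cite{ma94} showed that skeptical
default inference satisfies Cut but not Cautious Monotony, so the representation
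theorems of \cite{klm90} do not apply to it. We prove that Cut and four
elementary laws characterize it. We also describe the operators on a finite
language that are representable without auxiliary atoms.

\section{Preliminaries}

Let $\La$ be a propositional language over denumerably many {\em visible} atoms.
Let $\La^+$ be its extension by denumerably many {\em hidden} atoms. Unused
hidden atoms are always assumed to be available. A {\em theory} is a set of
formulas closed under propositional consequence $Cn$.

A {\em default} is an expression $d=\df{\alpha}{\Gamma}{\gamma}$, with
prerequisite $p(d)=\alpha$, a finite, possibly empty, set $\Gamma$ of
justifications, and consequent $c(d)=\gamma$. It is {\em prerequisite-free} if
$\alpha=\top$, in which case $\alpha$ is omitted. For a theory $S$, the default
is {\em $S$-applicable} if $\neg\beta\notin S$ for all $\beta\in\Gamma$. The
{\em reduct} $D_S$ consists of the rules $p(d)/c(d)$ for the $S$-applicable
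$d\in D$. The theory $S$ is an {\em extension} of $(D,W)$ if it is the least
theory that contains $W$ and is closed under $D_S$. We write $\ext(D,W)$ for the
family of extensions, and $GD(D,S)$ for the set of $S$-applicable $d\in D$ with
$p(d)\in S$. We use two standard facts \cite{mt93}.
\begin{description}
\item[(P1)] $S$ is an extension of $(D,W)$ if and only if
$S=Cn(W\cup c(GD(D,S)))$ and $GD(D,S)$ can be listed without repetitions as a
finite or infinite sequence $d_1,d_2,\ldots$ such that
$W\cup\{c(d_1),\ldots,c(d_{i-1})\}\vdash p(d_i)$ for all $i$.
\item[(P2)] If $D$ is prerequisite-free, then $S$ is an extension of $(D,W)$ if
and only if $S=Cn(W\cup c(GD(D,S)))$.
\end{description}
We call the list in (P1) a {\em generating sequence}. To obtain one, fix an
enumeration of $GD(D,S)$ and always take the first unused default whose
prerequisite is already derivable.

A {\em disjunctive default} \cite{glpt91} has the form
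$\df{\alpha}{\Gamma}{\gamma_1\mid\cdots\mid\gamma_r}$, and each $\gamma_i$ is
called a consequent. The reduct is defined as before. A theory is closed under
the rule $\alpha/\gamma_1\mid\cdots\mid\gamma_r$ if it omits $\alpha$ or
contains some $\gamma_i$. An extension of $(D,W)$ is a theory $S$ that is minimal
among the theories containing $W$ and closed under $D_S$. Ordinary defaults are
the case $r=1$. By minimality we have:
\begin{description}
\item[(P3)] An extension $S$ is generated by $W$ and those consequents of rules
in $D_S$ that belong to $S$.
\end{description}

Autoepistemic logic adds a modal operator $K$. In propositional reasoning,
formulas $K\vph$ are treated as atoms. An {\em expansion} of $\Sigma$ is a set
$T$ such that
\[
T=Cn(\Sigma\cup\{K\vph\colon\vph\in T\}\cup\{\neg K\vph\colon\vph\notin T\}).
\]
Formulas without $K$ are {\em objective}. For
$d=\df{}{\beta_1,\ldots,\beta_r}{\gamma}$, let $\kappa(d)$ be the formula
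$\neg K\neg\beta_1\wedge\ldots\wedge\neg K\neg\beta_r\rightarrow\gamma$. The
following facts, in which $W$ is objective, are known \cite{ko88,ni90,mt93}.
\begin{description}
\item[(A1)] If $D$ is prerequisite-free, the consistent extensions of $(D,W)$
are exactly the objective parts of the consistent expansions of
$\kappa(D)\cup W$.
\item[(A2)] Let $\Lambda$ consist of exactly one of $K\vph$ and $\neg K\vph$ for
each subformula $K\vph$ of $\Sigma$. Call $\Lambda$ {\em full} if, for these
subformulas, $K\vph\in\Lambda$ exactly when
$\Sigma\cup W\cup\Lambda\vdash\vph$. The objective parts of the consistent
expansions of $\Sigma\cup W$ are exactly the objective parts of the consistent
theories $Cn(\Sigma\cup W\cup\Lambda)$ with $\Lambda$ full.
\end{description}

We can now introduce the objects of our study.

\begin{bdefinition}
An {\em operator} $\Phi$ assigns to each $W\subseteq\La$ a family $\Phi(W)$ of
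consistent theories in $\La$ that contain $W$. The family depends only on
$Cn(W)$. The operator is {\em invariant} if $E\in\Phi(W)$ and
$W\subseteq Cn(V)\subseteq E$ imply $E\in\Phi(V)$.
\end{bdefinition}

\begin{bdefinition}
An ordinary or disjunctive default theory $\Delta=(D,U)$ over $\La^+$, and a set
$\Sigma$ of modal formulas over $\La^+$, {\em represent} the operators
\begin{align*}
\Phi_\Delta(W)&=\{S\cap\La\colon S\mbox{ is a consistent extension of }
(D,U\cup W)\},\\
\Phi_\Sigma(W)&=\{T\cap\La\colon T\mbox{ is a consistent expansion of }
\Sigma\cup W\}.
\end{align*}
\end{bdefinition}

\begin{bdefinition}
A {\em formalism} is a family $(\Phi_t)$ of operators indexed by strings $t$,
its knowledge bases. A {\em polynomial modular translation} of the formalism
into one of the logics above is a polynomial-time function that takes each $t$
to a finite representation of $\Phi_t$ in that logic.
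\end{bdefinition}

Invariance of extensions was observed by Reiter \cite{re80}, and properties of
this kind are studied abstractly in \cite{eht98}. We recall the argument.

\begin{proposition}\label{inv}
All operators $\Phi_\Delta$ and $\Phi_\Sigma$ are invariant.
\end{proposition}
\begin{pf}
Let $W\subseteq Cn(V)\subseteq S$. If $S$ is minimal among the theories closed
under $D_S$ that contain $U\cup W$, then it is minimal among those that contain
$U\cup V$. If $S$ is an expansion of $\Sigma\cup W$, then replacing $W$ by $V$
does not change the right-hand side of its defining equation.
\end{pf}

\section{Translating one default at a time}

We begin with the embedding. Fix a standard prefix-free binary encoding
$d\mapsto\langle d\rangle$ of the defaults over $\La$, and let $|d|$ be the
length of $\langle d\rangle$. In measuring the size of a translation, an atom
counts as one symbol.

\begin{theorem}\label{local}
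From a default $d$ over $\La$ one can compute in polynomial time a set $\tau(d)$
of prerequisite-free defaults over $\La^+$, of total size $O(|d|)$, with the
following property. For every finite or infinite default theory $(D,W)$ over
$\La$, the consistent extensions of $(D,W)$ are exactly the theories $S\cap\La$,
where $S$ is a consistent extension of $(\bigcup_{d\in D}\tau(d),W)$.
\end{theorem}

The idea is to guess a generating sequence and to assert something weaker than
its consequents. We assert that either all of them hold or, for some $i$, the
consequents before $d_i$ hold and the prerequisite of $d_i$ fails. We then demand
that the exceptional cases be refutable. This happens only if the sequence is a
genuine derivation from $W$.

Guessing an order to exclude circularity is familiar from logic programming
\cite{bd94}. Here, however, $\tau(d)$ may depend neither on $W$ nor on the other
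defaults, nor even on their number. So each default guesses an interval of binary
fractions in place of a position in the sequence. The intervals will be placed
by a variant of the Gilbert--Moore coding argument \cite{gm59}.

\medskip
\begin{pf}
The hidden atoms $x_i,y_i,w_i$, $i\geq1$, are shared by all the sets $\tau(d)$.
Let $d=\df{\alpha}{\Gamma}{\gamma}$ and $k=|d|+2$. The hidden atoms private to
$d$ are $n_d$, $q_d$ and two $k$-tuples $l_d,u_d$, which we read as binary
fractions in $[0,1)$. The conditions
\begin{align*}
\In_d(x)&:\quad l_d\leq 0.x_1\ldots x_k<u_d,\\
\Past_d&:\quad u_d\leq 0.x_1\ldots x_k,\\
\Name_d&:\quad w_1\ldots w_{|d|}=\langle d\rangle
\end{align*}
are expressed by formulas of size $O(k)$. Define $\In_d(y)$ in the same way, and
put
\[
\theta_d=(\In_d(x)\rightarrow\neg\alpha)\wedge(\Past_d\rightarrow\gamma)
\wedge(\In_d(y)\rightarrow\Name_d).
\]
The set $\tau(d)$ consists of the defaults $\df{}{b}{b}$ and
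$\df{}{\neg b}{\neg b}$, for each atom $b$ of $l_d$ and $u_d$, together with
\begin{equation}\label{four}
\df{}{\neg\alpha}{n_d},\qquad
\df{}{\Gamma,\neg n_d}{\theta_d},\qquad
\df{}{\In_d(y)}{q_d},\qquad
\df{}{\Gamma,\neg n_d,\neg(\Past_d\wedge q_d)}{\bot}.
\end{equation}
Write $\tau(D)=\bigcup_{d\in D}\tau(d)$.

We first describe the models of the theories that can arise. Fix values of
$l_d,u_d$ for all $d\in D$, and a set $G\subseteq D$. Let $X$ consist of $W$, the
literals specifying these values, the formulas $\theta_d$ for $d\in G$, and some
of the atoms $n_d,q_d$. Order infinite binary sequences lexicographically,
identify a binary fraction with its expansion ending in zeros, and put
$I_d=\{\xi\colon l_d\leq\xi<u_d\}$. Let $v$ be a valuation of the visible atoms,
and let $\xi,\eta,\zeta$ be values of the sequences $x,y,w$. Then
$(v,\xi,\eta,\zeta)$ extends to a model of $X$ if and only if $v\models W$ and,
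for all $d\in G$:
\begin{description}
\item[(M1)] if $\xi\in I_d$, then $v\not\models p(d)$;
\item[(M2)] if $\xi\geq u_d$, then $v\models c(d)$;
\item[(M3)] if $\eta\in I_d$, then $\langle d\rangle$ is a prefix of $\zeta$.
\end{description}
The sequence ${\bf 1}=111\ldots$ belongs to no $I_d$. Taking
$\xi=\eta={\bf 1}$, we see that every model of $W\cup c(G)$ extends to a model
of $X$. Hence,
\begin{equation}\label{proj}
\mbox{if $X\vdash\Past_d$ for all $d\in G$, then }
Cn(X)\cap\La=Cn(W\cup c(G)).
\end{equation}

Assume first that $S$ is a consistent extension of $(\tau(D),W)$. Put
$E=S\cap\La$ and $G=GD(D,E)$. By (P2), $S=Cn(X)$, where $X$ consists of $W$ and
the consequents of the $S$-applicable defaults. At least one default of each pair
$\df{}{b}{b}$, $\df{}{\neg b}{\neg b}$ is applicable, so $X$ specifies values of
all $l_d,u_d$, $d\in D$. The atoms $n_d$ and $q_d$ occur in $X$ only as members
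of $X$. Therefore $n_d\in S$ if and only if $p(d)\notin E$, and $q_d\in S$ if and
only if $\In_d(y)$ is consistent with $S$. It follows that the second default in
(\ref{four}) is $S$-applicable exactly when $d\in G$. Thus $X$ has the form
described above. The fourth default is never $S$-applicable. So, for every
$d\in G$, we have $\Past_d\in S$, and $\In_d(y)$ is consistent with $S$. By
(\ref{proj}), $E=Cn(W\cup c(G))$.

For $d\in G$, take a model of $S\cup\{\In_d(y)\}$, and let $\xi_d\in I_d$ be its
value of $y$. Since the encoding is prefix-free, (M3) shows that
$\xi_d\notin I_e$ for all $e\in G\setminus\{d\}$. We claim that
\begin{equation}\label{ground}
W\cup\{c(e)\colon e\in G,\ u_e<u_d\}\vdash p(d).
\end{equation}
Otherwise, let $v$ satisfy the left-hand side and falsify $p(d)$. For any
$\zeta$, the quadruple $(v,\xi_d,{\bf 1},\zeta)$ satisfies (M1)--(M3). Indeed,
(M1) concerns only $d$, and $u_e\leq\xi_d$ implies $u_e<u_d$. We obtain a model
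of $S$ that falsifies $\Past_d$, a contradiction.

Next, for $d\in G$, every $\xi<u_d$ belongs to some $I_e$ with $e\in G$.
Otherwise $(v,\xi,{\bf 1},\zeta)$, with $v\models E$, would again give a model
of $S$ falsifying $\Past_d$. In the Cantor space the set
$\{\xi\colon\xi<u_d\}$ is compact and the sets $I_e$ are open. So finitely many
of them cover it. If $e\in G$ and $u_e\leq u_d$, then $\xi_e<u_d$, and $I_e$ must
occur in this finite cover. Hence there are only finitely many such $e$.
Consequently, $G$ can be listed as a finite or infinite sequence in
nondecreasing order of $u_d$. By (\ref{ground}) and (P1), $E$ is an extension of
$(D,W)$.

Conversely, let $E$ be a consistent extension of $(D,W)$, and let
$d_1,d_2,\ldots$ be a generating sequence listing $G=GD(D,E)$. Put
\[
g_i=2^{-|d_i|-2},\qquad m_i=2(g_1+\ldots+g_{i-1})+g_i.
\]
Kraft's inequality gives $\sum_i g_i\leq1/4$. The interval $(m_i,m_{i+1}]$ has
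length $g_i+g_{i+1}$, so it contains a multiple $t_i$ of $\max(g_i,g_{i+1})$. If
$d_i$ is the last default, let $t_i$ be a multiple of $g_i$ in $(m_i,m_i+g_i]$.
With $t_0=0$, we have $t_{i-1}\leq m_i<t_i\leq1/2$, and both $t_{i-1}$ and $t_i$
are multiples of $g_i$. We may therefore set $l_{d_i}=t_{i-1}$ and
$u_{d_i}=t_i$. For $d\in D\setminus G$, set $l_d=u_d=0$.

Let $X$ consist of $W$, the literals specifying these values, the atoms $n_d$ for
$d\in D$ with $p(d)\notin E$, and the formulas $\theta_d,q_d$ for $d\in G$. Put
$S=Cn(X)$. No model of $X$ has $\xi\in I_{d_i}$, since by (M1) and (M2) it would
satisfy $W\cup\{c(d_1),\ldots,c(d_{i-1})\}$ and falsify $p(d_i)$. The sets
$I_{d_1},\ldots,I_{d_i}$ cover $\{\xi\colon\xi<t_i\}$. Hence $\Past_{d_i}\in S$
for all $i$. By (\ref{proj}), $S\cap\La=E$. In particular, $S$ is consistent.

It remains to identify the $S$-applicable defaults. Among those that guess
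$l_d$ and $u_d$, they are the defaults whose consequents are in $X$. The first
default in (\ref{four}) is applicable exactly when $p(d)\notin E$, and the second
exactly when $d\in G$. The third is not applicable when $d\notin G$, as
$I_d=\emptyset$. When $d\in G$, it is applicable: the intervals are disjoint, so
we can take $v\models E$, $\xi={\bf 1}$, $\eta=l_d$ and any $\zeta$ extending
$\langle d\rangle$. The fourth is never applicable, because
$\Past_d\wedge q_d\in S$ for $d\in G$. By (P2), $S$ is an extension of
$(\tau(D),W)$.
\end{pf}

Combining the theorem with (A1), we obtain the embedding in Moore's logic.

\begin{corollary}\label{ael}
For every default theory $(D,W)$ over $\La$, the consistent extensions of
$(D,W)$ are exactly the restrictions to $\La$ of the consistent expansions of
$W\cup\bigcup_{d\in D}\kappa(\tau(d))$. \hfill$\Box$
\end{corollary}

The proof of Theorem \ref{local} also applies to closed defaults in a countable
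first-order language. The hidden atoms are then new $0$-ary predicates, and $v$
is a structure.

The argument of Gottlob and Janhunen explains why repetitions must occur. Let
$D=\{\df{a}{}{b},\df{a\rightarrow b}{}{a}\}$. The theory $E=Cn(\{a,b\})$ is an
extension for each of the facts $a$ and $a\rightarrow b$, but not for their
disjunction, which is a tautology. In a prerequisite-free representation, let
$S_1$ and $S_2$ be extensions for these two facts that restrict to $E$. Both
remain extensions when $W=E$. If they were equal, (P2) would make $S_1$ an
extension for the disjunction, too.

\section{Formalisms translatable into default logic}

We now turn to arbitrary formalisms. We need a model of computation in which the
knowledge base is the input and the facts are available only through tests.

Let $P$ be a finite nonempty set of visible atoms, and let $\Omega$ be the set of
its valuations. For $W\subseteq\La$, let $A_W\subseteq\Omega$ consist of the
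restrictions to $P$ of the models of $W$. A {\em query of width $k$} is a formula
$\psi$ built from $k$ disjoint copies of $P$ and from hidden atoms. By $[\psi]$
we denote the set of tuples in $\Omega^k$ that extend to an assignment
satisfying $\psi$. The answer to the query, for the facts $W$, is {\em yes} if
$[\psi]\cap A_W^k\neq\emptyset$. When $k=1$, we identify the copy with $P$. The
query then asks whether $W\cup\{\psi\}$ is consistent.

\begin{bdefinition}
A {\em query procedure} is a nondeterministic oracle machine that runs in time
polynomial in the length of its input $t$, whatever answers it receives. It first
computes a set $P$ as above, deterministically and without queries. It may then
ask queries. Each accepting run outputs a formula $\gamma$ over $P$ and hidden
atoms. The procedure {\em computes} the formalism $(\Phi_t)$ if, for all $t$ and
$W$, the family $\Phi_t(W)$ consists of the consistent theories
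$Cn(W\cup\{\gamma\})\cap\La$, where $\gamma$ is output by a run that receives the
answers for $W$. The procedure is {\em simple} if all its queries have width $1$.
\end{bdefinition}

The next result solves the problem of polynomial modular representability.

\begin{theorem}\label{main}
For every formalism ${\cal F}$, the following are equivalent:
\begin{enumerate}
\item[(i)] ${\cal F}$ has a polynomial modular translation into default logic;
\item[(ii)] ${\cal F}$ has such a translation in which every default is
prerequisite-free and has exactly one justification;
\item[(iii)] ${\cal F}$ has a polynomial modular translation into autoepistemic
logic;
\item[(iv)] ${\cal F}$ consists of invariant operators and is computed by a
simple query procedure.
\end{enumerate}
\end{theorem}

The obstacle to simulating a procedure by defaults is that the procedure tests
consistency with the {\em facts}, whereas a justification tests consistency with
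the {\em belief set}. The models that witnessed the positive answers may be
excluded by the output. We first show that, for invariant operators, it is
unnecessary to check that the excluded witnesses are models of the facts. We
treat all widths, for use in the next section.

Let a query procedure compute a formalism of invariant operators, and fix $t$.
Let $k=1$ if the procedure is simple. Otherwise let $k$ be a polynomial bound on
the width of its queries. Every operator is empty on inconsistent facts, so we
consider only consistent $W$. Then $A_W\neq\emptyset$, and we may regard all
queries as having width $k$. A {\em certificate} consists of:
\begin{enumerate}
\item an accepting run on $t$, with arbitrary answers to its queries;
\item a list $B$ of elements of $\Omega$, at most $k$ for each query, divided
into two parts $B_{in}$ and $B_{out}$;
\item for each query answered {\em yes}, a satisfying assignment whose tuple of
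valuations belongs to $B^k$.
\end{enumerate}
Certificates can be coded by binary strings $z$ of a fixed polynomial length
$m\geq|B|$, and the codes can be recognized in polynomial time. Let $\gamma_z$ be
the output of the run in $z$. We say that the certificate $z$ {\em fits} $W$ if:
\begin{description}
\item[(F1)] $A_W\cap[\gamma_z]$ is nonempty and contains $B_{in}$;
\item[(F2)] $B_{out}\cap[\gamma_z]=\emptyset$, and
$[\psi]\cap(A_W\cup B)^k=\emptyset$ for every query $\psi$ answered {\em no}.
\end{description}

\begin{lemma}\label{cert}
$\Phi_t(W)=\{Cn(W\cup\{\gamma_z\})\cap\La\colon z\mbox{ fits }W\}$.
\end{lemma}
\begin{pf}
Let $E\in\Phi_t(W)$, and take a run that produces $E$ with the answers for $W$.
For each positive answer, choose a satisfying assignment whose tuple is in
$A_W^k$. Let $B\subseteq A_W$ list the components of these tuples. Put into
$B_{in}$ those that belong to $[\gamma]$, where $\gamma$ is the output, and put
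the others into $B_{out}$. This certificate fits $W$.

Conversely, let $z$ fit $W$, and put $E=Cn(W\cup\{\gamma_z\})\cap\La$. By (F1),
$E$ is consistent. Take a formula $\chi$ over $P$ with $[\chi]=B_{out}$, and let
\[
W'=\{\vph\vee\chi\colon\vph\in W\}.
\]
Then $A_{W'}=A_W\cup B_{out}=A_W\cup B$. So all answers in $z$ are correct for
$W'$: the positive ones by the definition of a certificate, and the negative ones
by (F2). Also by (F2), $\chi\wedge\gamma_z$ is unsatisfiable. Hence
$W'\cup\{\gamma_z\}$ and $W\cup\{\gamma_z\}$ are equivalent, and
$E\in\Phi_t(W')$. Since $W'\subseteq Cn(W)\subseteq E$, invariance gives
$E\in\Phi_t(W)$.
\end{pf}

We next express the conditions (F1) and (F2) by formulas. Call a tuple
$(a_1,\ldots,a_k)\in\Omega^k$ {\em bad} for $z$ if (F2) fails with
$\{a_1,\ldots,a_k\}$ in place of $A_W$. Then (F2) holds if and only if no tuple
in $A_W^k$ is bad. The following properties, each taken to include the statement
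that $z$ is a certificate for $t$, are in NP:
\begin{enumerate}
\item $a\in[\gamma_z]$;
\item $a$ is the $i$-th element of $B_{in}$, or $B_{in}$ has fewer than $i$
elements ($1\leq i\leq m$);
\item $(a_1,\ldots,a_k)$ is bad for $z$.
\end{enumerate}
By the Cook--Levin construction, we can compute from $t$ in polynomial time
formulas $O$, $J_i$ and $R$ that express these three properties, respectively. In
them $z$ is given by hidden atoms $z_1,\ldots,z_m$, the valuation $a$ by $P$, and
the tuple by $k$ copies of $P$. Each formula has further hidden atoms of its own.
The property holds exactly when these can be assigned so as to satisfy the
formula.

For a string $z$, let $Z$ be the set of literals that specifies it. We have:
\begin{description}
\item[(C1)] $z$ is a certificate satisfying (F1) if and only if
$W\cup Z\cup\{O,J_i\}$ is consistent for each $i\leq m$;
\item[(C2)] a certificate $z$ satisfies (F2) if and only if $Z\cup\{R\}$ has no
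satisfying assignment whose tuple is in $A_W^k$.
\end{description}
Finally, take new hidden atoms $s,q_1,\ldots,q_m$, and put
$Q=\{q_1,\ldots,q_m\}$. Let $D_0$ consist of the defaults
\[
\df{}{z_i}{z_i},\qquad\df{}{\neg z_i}{\neg z_i},\qquad\df{}{J_i}{q_i}
\quad(1\leq i\leq m),\qquad
\df{}{\neg(s\wedge q_1\wedge\ldots\wedge q_m)}{\bot}.
\]

\begin{pf}[Proof of Theorem \ref{main}]
Statement (ii) implies (i) trivially, and it implies (iii) by (A1).

Assume (i), and let $(D,U)$ be the translation of $t$. Invariance follows from
Proposition \ref{inv}. The procedure is the usual guess-and-check algorithm
\cite{go92}. It takes a set $P$ containing the visible atoms of $(D,U)$ and
guesses a sequence of distinct defaults from $D$. It forms the conjunction
$\gamma$ of $U$ and their consequents. It then checks that the sequence is a
generating sequence for $S=Cn(W\cup\{\gamma\})$ from $U\cup W$, listing exactly
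$GD(D,S)$. This takes polynomially many queries of width $1$. If the check
succeeds, it outputs $\gamma$. By (P1), we obtain (iv).

Statement (iii) implies (iv) in the same way. The procedure replaces the modal
atoms by new hidden atoms, guesses $\Lambda$, and checks by queries of width $1$
that $\Lambda$ is full. It outputs $\bigwedge(\Sigma\cup\Lambda)$. This is correct
by (A2).

Now assume (iv), so that $k=1$. Put
\[
U=\{(s\wedge O)\vee(\neg s\wedge R)\},\qquad
S_z=Cn(W\cup Z\cup Q\cup\{s,O\}).
\]
We claim that the consistent extensions of $(D_0,U\cup W)$ are exactly the
theories $S_z$ for which $z$ fits $W$.

Let $S$ be a consistent extension. It contains $Z$ for a unique string $z$. The
last default of $D_0$ is not $S$-applicable, so $S$ contains $s$ and $Q$. By
(P2), $S=Cn(W\cup U\cup Z\cup Q)$. Moreover, each default $\df{}{J_i}{q_i}$ is
$S$-applicable, since $q_i$ occurs in no other consequent and not in $U\cup W$.
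As $s\in S$, the set $W\cup Z\cup\{R\}$ is inconsistent, and $S=S_z$. By (C1) and
(C2), $z$ fits $W$.

Conversely, let $z$ fit $W$. By (C2), $W\cup Z\cup\{R\}$ is inconsistent, so
$S_z=Cn(W\cup U\cup Z\cup Q)$. By (C1), $S_z$ is consistent with each $J_i$. The
consequents of the $S_z$-applicable defaults are therefore exactly the members of
$Z\cup Q$. By (P2), $S_z$ is an extension, which proves the claim.

By the choice of $O$, we have $S_z\cap\La=Cn(W\cup\{\gamma_z\})\cap\La$. Lemma
\ref{cert} now shows that $(D_0,U)$ represents $\Phi_t$. Thus (ii) holds.
\end{pf}

As an illustration, consider the justified, constrained and rational default
logics, which were translated into Reiter's logic by separate constructions in
\cite{ds05}. In each of them, a belief set has the form $E=Cn(W\cup c(\Pi))$,
where $\Pi$ is a sequence of distinct defaults. Each prerequisite in $\Pi$ must
follow from $W$ and the earlier consequents. The remaining conditions are decided
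by polynomially many consistency tests against $E$ (see \cite{li07}). Every
semantics of this form satisfies (iv), because the same $\Pi$ works for all sets
of facts between $W$ and $E$. Hence all of them have polynomial modular
translations into both Reiter's and Moore's logic.

\section{Disjunctive default theories}

Our next result identifies the logic that corresponds to queries of arbitrary
width. Its proof combines Lemma \ref{cert} with the saturation technique of Eiter
and Gottlob \cite{eg95}.

\begin{theorem}\label{disj}
A formalism has a polynomial modular translation into disjunctive default logic
if and only if it consists of invariant operators and is computed by a query
procedure.
\end{theorem}
\begin{pf}
Let $(D,U)$ be the translation of $t$. Invariance follows from Proposition
\ref{inv}. In view of (P3), the procedure guesses a set $C$ of consequents and
puts $\gamma=\bigwedge(U\cup C)$ and $S=Cn(W\cup\{\gamma\})$. Using queries of
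width $1$, it computes $D_S$. It checks that $S$ is consistent, is closed under
$D_S$, and contains no consequent outside $C$.

The theory $S$ fails to be minimal if and only if there is $C'\subseteq C$ such
that $U\cup W\cup C'$ proves neither $\gamma$ nor the premise of any rule of
$D_S$ that has no consequent in $C'$. Indeed, such a set generates a proper
subtheory of $S$ closed under $D_S$. Conversely, given a proper subtheory that
contains $U\cup W$ and is closed under $D_S$, we take for $C'$ the consequents
that it contains.

The existence of $C'$ is a single query. It has a hidden atom for each member of
$C$, indicating whether that member is selected. It has one copy of $P$ and of
the hidden atoms of $(D,U)$ for $\gamma$, and one for each rule of $D_S$. It says
that every copy satisfies $U$ and the selected formulas, that the copy for
$\gamma$ falsifies $\gamma$, and that the copy for a rule falsifies its premise
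unless one of its consequents is selected. The procedure outputs $\gamma$ if the
answer is {\em no}.

For the converse, we use $O$, $J_i$, $R$ and $D_0$ from the previous section. Let
$H$ consist of the $k$ copies of $P$ and all other atoms of $R$ except
$z_1,\ldots,z_m$. Write $p_i$ for the $i$-th copy of $p\in P$. For each $e\in H$,
take new hidden atoms $e^+$ and $e^-$. Put $\neg R$ in negation normal form, and
replace its literals $e$ and $\neg e$, $e\in H$, by $e^+$ and $e^-$,
respectively. Call the result $\rho$. It is monotone in the new atoms. Define
\[
\pi_i=\bigvee_{p\in P}\bigl((p_i^+\wedge\neg p)\vee(p_i^-\wedge p)\bigr),
\qquad
\sigma=s\wedge O\wedge\bigwedge_{e\in H}(e^+\wedge e^-).
\]
Let $D_1$ consist of $D_0$ and the defaults
\begin{equation}\label{sat}
\df{}{}{e^+\mid e^-}\quad(e\in H),\qquad\df{\rho}{}{\sigma},\qquad
\df{\pi_i}{}{\sigma}\quad(1\leq i\leq k).
\end{equation}
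Put $T_z=Cn(W\cup Z\cup Q\cup\{\sigma\})$.

As before, a consistent extension $S$ of $(D_1,W)$ contains $s$, $Q$ and a unique
set $Z$. By (P3), $s\in S$ implies $\sigma\in S$, and $q_i\in S$ implies that
$J_i$ is consistent with $S$. Again by (P3), $S=T_z$. By (C1), $z$ is a
certificate satisfying (F1). On the other hand, for every such $z$, the theory
$T_z$ is consistent and closed under its reduct. This reduct consists of the
rules asserting $Z\cup Q$ and the rules from (\ref{sat}). We will show that $T_z$
is minimal if and only if (F2) holds.

For an assignment $\epsilon$ to $H$, let
$Y_\epsilon=\{e^+\colon\epsilon(e)=1\}\cup\{e^-\colon\epsilon(e)=0\}$, and let
$(a_1,\ldots,a_k)$ be its tuple of valuations.

Suppose that (F2) fails. By (C2), some $\epsilon$ satisfies $R$ together with
$Z$, and has all $a_i$ in $A_W$. Put $F=Cn(W\cup Z\cup Q\cup Y_\epsilon)$. For
each $i$, take a model of $W$ extending $a_i$. Make $Z\cup Q\cup Y_\epsilon$ true
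and all remaining hidden atoms false. The resulting model of $F$ falsifies
$\rho$, $\pi_i$ and $s$. Hence $F$ is a proper subtheory of $T_z$ closed under
the reduct.

Conversely, let $F$ be a proper subtheory of $T_z$ that contains $W$ and is
closed under the reduct. Then $Z\cup Q\subseteq F$, so $\sigma\notin F$. Hence
$F$ contains none of $\rho,\pi_1,\ldots,\pi_k$. Choose $\epsilon$ with
$Y_\epsilon\subseteq F$. If $\epsilon$ and $Z$ falsified $R$, monotonicity would
give $\rho\in F$. If $a_i\notin A_W$, every model of $W$ would differ from $a_i$
on some $p\in P$, which would give $\pi_i\in F$. So, by (C2), (F2) fails.

Thus the consistent extensions of $(D_1,W)$ are the theories $T_z$ for which $z$
fits $W$. Since $T_z\cap\La=Cn(W\cup\{\gamma_z\})\cap\La$, Lemma \ref{cert}
shows that $(D_1,\emptyset)$ represents $\Phi_t$.
\end{pf}

We now separate the two classes. The lower bound places no restriction on the
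number of hidden atoms or on the length of formulas.

\begin{theorem}\label{lower}
For every $n\geq1$ there is a disjunctive default theory $\Delta_n$ of size
$O(n)$ such that every ordinary default theory representing $\Phi_{\Delta_n}$ has
at least $2^n/n$ defaults.
\end{theorem}
\begin{pf}
Take visible atoms $a$, $b$ and $p_i^0,p_i^1$, $1\leq i\leq n$. Let $\sigma$ be
their conjunction, and put $E=Cn(\{\sigma\})$. The theory $\Delta_n$ has an empty
objective part and the defaults
\[
\df{}{}{p_i^0\mid p_i^1}\quad(1\leq i\leq n),\qquad
\df{a}{}{\sigma},\qquad\df{b}{}{\sigma}.
\]
For $r\in\{0,1\}^n$, let $X_r=\{p_1^{r_1},\ldots,p_n^{r_n}\}$. For a function
$g\colon\{0,1\}^n\rightarrow\{a,b\}$, let
\[
\vph_g=\bigwedge_r\Bigl(\bigwedge X_r\rightarrow g(r)\Bigr).
\]
We have $\vph_g\in E$. A theory closed under the rules contains some $X_r$. If it
also contains $\vph_g$, then it contains $g(r)$, and hence $\sigma$. Therefore
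$E\in\Phi_{\Delta_n}(\{\vph_g\})$.

Suppose that $g(r)\neq h(r)$, and put $F=Cn(\{\vph_g\vee\vph_h\}\cup X_r)$. The
valuation that makes exactly $X_r\cup\{g(r)\}$ true is a model of $F$, and so is
the analogous valuation for $h$. So $F$ contains neither $a$ nor $b$. It is a
proper subtheory of $E$ closed under the rules. Thus
\begin{equation}\label{fool}
E\notin\Phi_{\Delta_n}(\{\vph_g\vee\vph_h\})\quad\mbox{whenever }g\neq h.
\end{equation}

Let $(D,U)$ represent $\Phi_{\Delta_n}$, where $D$ consists of $m$ ordinary
defaults. For each $g$, choose an extension $S_g$ of $(D,U\cup\{\vph_g\})$ with
$S_g\cap\La=E$, and a generating sequence for it. Assume that two distinct
functions $g,h$ receive the same sequence, with set of consequents $C$. Then
$S_g=Cn(U\cup E\cup C)=S_h$. Reasoning by cases, each prerequisite in the
sequence follows from $U\cup\{\vph_g\vee\vph_h\}$ and the earlier consequents.
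For the same reason, $Cn(U\cup\{\vph_g\vee\vph_h\}\cup C)=S_g$. By (P1), $S_g$ is
an extension of $(D,U\cup\{\vph_g\vee\vph_h\})$, contrary to (\ref{fool}).

There are at most $(m+1)^m$ sequences of distinct defaults. Hence
$(m+1)^m\geq2^{2^n}$, that is, $m\log_2(m+1)\geq2^n$. If $m<2^n/n$, then
$m+1\leq2^n$ and $m\log_2(m+1)\leq mn<2^n$, a contradiction.
\end{pf}

A translation of exponential size always exists. A simple procedure can determine
$A_W$ by $2^{|P|}$ queries. It can then replace any query by an equivalent one
that involves only hidden atoms. Theorem \ref{main}, applied to padded inputs,
gives the translation.

\section{Representability without size bounds}

In this section we first consider skeptical inference. For a binary relation
$\nm$ on $\La$, write $C(\alpha)=\{\beta\colon\alpha\nm\beta\}$. The laws of
Reflexivity, Right Weakening, And, and Left Logical Equivalence \cite{klm90}
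together say that $C(\alpha)$ is a theory containing $\alpha$ and depends only on
$Cn(\{\alpha\})$. The law of Cut says that $\alpha\nm\beta$ implies
$C(\alpha\wedge\beta)\subseteq C(\alpha)$. That default inference satisfies these
laws is due to Makinson \cite{ma94}. We prove the converse.

\begin{theorem}\label{cut}
For a binary relation $\nm$ on $\La$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\nm$ satisfies the five laws above;
\item[(ii)] there is a set $D$ of defaults over $\La^+$ such that
$\alpha\nm\beta$ exactly when $\beta$ belongs to all extensions of
$(D,\{\alpha\})$;
\item[(iii)] there is a set $\Sigma$ of modal formulas over $\La^+$ such that
$\alpha\nm\beta$ exactly when $\beta$ belongs to all expansions of
$\Sigma\cup\{\alpha\}$.
\end{enumerate}
\end{theorem}
\begin{pf}
Statement (ii) implies (iii) by Corollary \ref{ael}, applied with fresh hidden
atoms. Assume (iii). The first four laws are clear. If $\alpha\nm\beta$, then
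invariance gives
$\Phi_\Sigma(\{\alpha\})\subseteq\Phi_\Sigma(\{\alpha\wedge\beta\})$, and Cut
follows.

Assume (i). Take a hidden atom $s$, and a hidden atom $h_\alpha$ for every
$\alpha$ such that $C(\alpha)$ is consistent. Let $D$ consist of all defaults
\[
\df{\alpha}{h_\alpha}{h_\alpha\wedge s},\qquad
\df{h_\alpha}{}{\neg h_{\alpha'}},\qquad
\df{h_\alpha}{}{\beta},\qquad
\df{h_\alpha\wedge\delta}{}{\bot},\qquad
\df{}{\neg s}{\bot},
\]
where $\alpha'\neq\alpha$, $\beta\in C(\alpha)$ and
$\delta\in\La\setminus C(\alpha)$.

Let $\vph\in\La$. A consistent extension $S$ of $(D,\{\vph\})$ contains $s$, so
its generating sequence is nonempty. Since $\vph$ implies no $h_\alpha$, the
sequence begins with a default of the first kind, for some $\alpha$ with
$\vph\vdash\alpha$. The defaults of the third and fourth kinds then force
$S\cap\La=C(\alpha)$. In particular, $\alpha\nm\vph$. By Left Logical Equivalence
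and Cut,
\[
C(\vph)=C(\alpha\wedge\vph)\subseteq C(\alpha)\subseteq S.
\]
Thus $C(\vph)$ is contained in every extension. If $C(\vph)=\La$, we are done.
Otherwise,
\[
Cn(C(\vph)\cup\{s,h_\vph\}\cup\{\neg h_\alpha\colon\alpha\neq\vph\})
\]
is closed under its reduct and is derived from $\vph$ by that reduct. So it is an
extension, and its restriction to $\La$ is $C(\vph)$. This proves (ii).
\end{pf}

We close with representability in the strict sense of \cite{mtt97}. There are now
no hidden atoms, and the inconsistent theory is counted as well. Let $\La_P$ be
the language over a finite set $P$ of atoms. In a default, a theory in $\La_P$
stands for a formula that axiomatizes it. Related realizability results for logic
programs can be found in \cite{efptw13}.

\begin{theorem}\label{exact}
Let $\Psi$ assign a family of theories in $\La_P$ to each theory in $\La_P$.
There is a set $D$ of defaults over $\La_P$ with $\ext(D,W)=\Psi(W)$ for all
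theories $W$ if and only if:
\begin{enumerate}
\item[(a)] every member of $\Psi(W)$ contains $W$, and $\La_P\in\Psi(\La_P)$;
\item[(b)] if $E\in\Psi(W)$ and $W\subseteq V\subseteq E$, then $E\in\Psi(V)$;
\item[(c)] if $E\in\Psi(W)$, $W\subseteq F\subseteq E$ and $F\in\Psi(F)$, then
$F=E$.
\end{enumerate}
\end{theorem}
\begin{pf}
Condition (a) is clearly necessary, and (b) is proved as in Proposition
\ref{inv}. In (c), $F$ contains $W$ and is closed under $D_F\supseteq D_E$, so
$E\subseteq F$.

For the converse, let $\Gamma_E$ be the set of complete conjunctions of literals
that are consistent with $E$. A default with justifications $\Gamma_E$ is
$S$-applicable if and only if $S\subseteq E$. Define
\[
D=\left\{\df{V}{\Gamma_E}{E}\colon E\in\Psi(V)\right\}\cup
\left\{\df{F}{\Gamma_F}{\bot}\colon F\notin\Psi(F)\right\}.
\]
It suffices to consider theories $S\supseteq W$. If $S\notin\Psi(S)$, then $S$ is
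consistent by (a), and it is not closed under $D_S$. So $S\notin\ext(D,W)$. By
(b), also $S\notin\Psi(W)$.

Let $S\in\Psi(S)$. By (c), the rules of $D_S$ whose premises belong to $S$ are
exactly the rules $V/S$ with $S\in\Psi(V)$. If one of these theories $V$ is
contained in $W$, then $S\in\ext(D,W)$, and $S\in\Psi(W)$ by (b). Otherwise
$S\notin\Psi(W)$, and in particular $W\neq S$. In that case $W$ is closed under
$D_S$, so $S\notin\ext(D,W)$.
\end{pf}

\section{Conclusions}

We have characterized the formalisms that default logic can simulate modularly
with polynomial overhead (Theorem \ref{main}). When auxiliary atoms are forgotten
and repetitions of belief sets are ignored, default logic, its prerequisite-free
fragment and Moore's autoepistemic logic have the same expressive power. The
passage from default logic to the other two can be made one default at a time
(Theorem \ref{local} and Corollary \ref{ael}).

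Disjunction behaves differently. It corresponds exactly to the ability to test
several models of the facts together (Theorem \ref{disj}), and removing it has an
exponential cost (Theorem \ref{lower}). Without bounds on size, we obtained
complete sets of postulates for skeptical inference (Theorem \ref{cut}) and for
extension operators on a finite language (Theorem \ref{exact}).

Our polynomial characterizations rely on hidden atoms, on repetitions, and on
non-normal defaults that reject wrong guesses. We leave open the corresponding
characterizations for translations without hidden atoms, for one-to-one
translations, and for translations into normal default theories.

\end{document}
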